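\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cKP}{\mathcal{KP}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
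\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\hM}{\widehat{\mathscr{M}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tLa}{\widetilde{\Lambda}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hGO}{\widehat{G}_{\mathcal O}}
\newcommand{\hGK}{\widehat{G}_{\mathcal K}}
\newcommand{\ld}{{}^{\mathrm L}}
\newcommand{\rd}{{}^{\mathrm R}}
\newcommand{\rrd}{{}^{\mathrm{RR}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
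\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Exactness of duality functors for Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Vasserot constructed an exact monoidal functor from modules over an affine quiver Hecke algebra to Koszul-perverse sheaves. They showed that it takes simples to simples or zero and reaches every simple up to invertible objects. We give a simpler proof of their theorem. We show that a failure of exactness would produce a simple sheaf of nonzero weight commuting with the whole duality datum, and that no such sheaf exists. The proof uses neither cuspidal modules nor shifted quantum affine algebras.
\end{abstract}

\maketitle
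\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q=(I,E)$ be a Dynkin quiver of type $ADE$ and $\alpha=\sum_i a_i\alpha_i$ a dimension vector. Two monoidal abelian categories come with these data. One is the category $\calC$ of finite dimensional graded modules over the quiver Hecke algebra \cite{KL,Rou} of the affine quiver $Q_\af$. The other is the category $\cKP$ of Koszul-perverse sheaves \cite{CW2}, which categorifies the K-theoretic Coulomb branch \cite{BFN} of $(Q,\alpha)$. The purpose of this paper is to give a simpler proof of the following theorem of Cautis and Vasserot \cite[Thm.~1.1]{CV}.

\begin{Theorem}[cf.\ Prop.~\ref{prop:exact}, Prop.~\ref{prop:simple}, Prop.~\ref{prop:surjective}]\label{thm:main}
If $\alpha$ is strictly dominant then there exists an exact monoidal functor of finite length abelian categories
$$\F:\calC\to\cKP_{X^{(\bullet)}}.$$
The image of a simple module is simple or zero. Up to a Koszul shift and a product with the invertible objects $\phi_i$, every simple object of $\cKP_{X^{(\bullet)}}$ is the image of a simple module.
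\end{Theorem}

Here $X$ is the affine line. The space on which the objects of $\cKP$ live deforms over each symmetric power $X^{(m)}$, and $\cKP_{X^{(\bullet)}}$ is assembled from the Koszul-perverse sheaves on these deformations which are supported over the origin. It has the same simple objects as $\cKP$. The object $\phi_i$ is the determinant of the tautological bundle at the vertex $i$. The last assertion of the theorem is what \cite{CV} calls almost essential surjectivity on simples.

\subsection{Exactness of the functor $\F$}

The functor is built from a duality datum, that is, a family of real simple objects $\cM_i\in\cKP$ indexed by the vertices of $Q_\af$. It is right exact by construction, and the main difficulty is to show that its higher derived functors $\T_k$ vanish. In \cite{CV} this is done by choosing a convex order and following the cuspidal modules through $\F$. The imaginary root $\delta$ is the hardest case. It requires the zigzag algebras of \cite{KM}, and composition series in $\cKP$ obtained from the shifted quantum affine algebras of \cite{FT}.

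We argue differently. Take $\beta$ of minimal height such that $\T_k(L)\ne0$ for some $k>0$ and some simple $R(\beta)$-module $L$, and let $\cS$ be a simple subquotient of $\T_k(L)$. Fix a vertex $i$. Properly induced modules are acyclic, so by dimension shifting we can keep $\cS$ and replace $L$ by a simple module with $\varepsilon_i(L)=0$. For such a module the $R$-matrix with $L(\alpha_i)$ has the lowest possible degree, and this bound is inherited by the $r$-matrix of $\cM_i$ and $\cS$. The new module depends on $i$, but $\cS$ does not. Thus $\cS$ satisfies the bound for every $i$, and on both sides. This forces $\cS$ to commute with all the $\cM_i$. Comparing leading terms then shows that $\cS$ has weight zero, whereas its weight is $\beta$.

This argument needs only upper bounds for the degrees of the $r$-matrices among the $\cM_i$, which also shortens the construction of the datum. It does not identify the images of the cuspidal modules. These are computed in \cite[\S7]{CV}, but they play no role in the statement of Theorem \ref{thm:main}.

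\subsection{Related work}

We take the definition of $\cKP_{X^{(\bullet)}}$ from \cite[\S3, \S5.2]{CV}, and we use none of the lemmas of that paper. Several ingredients which we reprove are nevertheless due to Cautis and Vasserot. These are the action of the quiver Hecke algebra (\S\ref{sec:functor}), the reduction to the affine Grassmannian in Lemma \ref{lem:vertex}, the relations and duals of \S\ref{sec:objects}, the recursive definition of the root objects with the proof of its consistency (\S\ref{sec:roots}), and the outline of \S\ref{sec:surjective}. What is new is the criterion of \S\ref{sec:criterion} and its application in \S\ref{sec:exact}.

Duality functors go back to Kang, Kashiwara and Kim \cite{KKK}, and the use of pro-objects to define them follows \cite{KKOP3}. In finite type they are exact because the quiver Hecke algebra has finite global dimension \cite{KKK,KP}. For the data defining reflection functors, exactness is obtained in all types in \cite{KKOP4} by constructing a quasi-inverse. Our Lemma \ref{lem:key} is modelled on the formula expressing $\varepsilon_i$ as the degree of an $R$-matrix \cite[Cor.~3.8]{KKOP1}. The deduction of Proposition \ref{prop:simple} from exactness is a standard argument, cf.\ \cite{KP}.

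\subsection{Structure of paper}

\begin{itemize}[leftmargin=8mm]
\item \S\ref{sec:hecke} and \S\ref{sec:coulomb} state what we use about $\calC$ and $\cKP$.
\item \S\ref{sec:duality} defines $\F$ and proves the criterion for exactness.
\item \S\ref{sec:objects} computes a few products and one double dual in $\cKP$.
\item \S\ref{sec:roots} constructs the duality datum.
\item \S\ref{sec:F} proves Theorem \ref{thm:main}.
\item Appendix \ref{app} proves the formal properties of $r$-matrices used in the text.
\end{itemize}

\section{Affine quiver Hecke algebras}\label{sec:hecke}

This section contains all the representation theory of quiver Hecke algebras that we need.

\subsection{Root lattices}

Let $\Phi^+$ be the set of positive roots of $Q$ and $\theta$ the highest root. Put $I_\af=I\sqcup\{0\}$ and $\alpha_0=\delta-\theta$, and let $(-,-)$ be the Cartan form on the affine root lattice. For $\beta\in\sum_{i\in I}\beta_i\alpha_i+\bbZ\delta$ and $\gamma\in\sum_{i\in I}\gamma_i\alpha_i+\bbZ\delta$ we set
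$$\la\beta,\gamma\ra=\sum_{i\in I}\beta_i\gamma_i-\sum_{i\to j\in E}\beta_j\gamma_i.$$
Then $\la\beta,\gamma\ra+\la\gamma,\beta\ra=(\beta,\gamma)$, the root $\delta$ pairs to zero on either side, and $\la\alpha_i,\alpha_i\ra=1$ for all $i\in I_\af$.

\subsection{Quiver Hecke algebras}

For $i\ne j\in I_\af$ fix nonzero multiples $Q_{ij}(u,v)$ of $(u-v)^{-(\alpha_i,\alpha_j)}$ with $Q_{ij}(u,v)=Q_{ji}(v,u)$, and put $Q_{ii}=0$. If $\beta$ is a sum of $h$ simple affine roots, let $R(\beta)$ be the associated quiver Hecke algebra over $\bbC$. Its generators $e(\nu)$, $x_k$, $\tau_k$ are as in \cite[\S1]{KKK}, where $\nu$ runs over the words of weight $\beta$. It is free of finite rank over the central subalgebra $\Sym_h=\bbC[x_1,\dots,x_h]^{\mathfrak S_h}$. More generally, every $\mathfrak S_h$-invariant element $\sum_\nu f_\nu(x)e(\nu)$ is central \cite[\S2]{KL}.

Modules are graded and finitely generated, and $q$ is the shift which raises degrees by one. The induction product $\circ$ is exact and takes pairs of projectives to projectives. The one dimensional module over $R(\alpha_i)=\bbC[z]$ is denoted $L(\alpha_i)$.

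The intertwiner $\varphi_ke(\nu)$ equals $(\tau_k(x_k-x_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$ and $\tau_ke(\nu)$ otherwise. By \cite[\S1.3]{KKK} the $\varphi_k$ satisfy the braid relations and
\begin{equation}\label{eq:phi}
\varphi_ke(\nu)=e(s_k\nu)\varphi_k,\qquad \varphi_kx_l=x_{s_k(l)}\varphi_k,\qquad
\varphi_k^2e(\nu)=\big(Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k\nu_{k+1}}\big)e(\nu).
\end{equation}
Let $\Delta=\prod_{k\ne l}(x_k-x_l)$. By the basis theorem \cite[Thm.~2.5]{KL}, the elements $\varphi_we(\nu)$ with $w\in\mathfrak S_h$ form a basis of $R(\beta)[\Delta^{-1}]$ over $\bbC[x_1,\dots,x_h,\Delta^{-1}]$. Hence the relations just listed, together with those among the $x_k$ and $e(\nu)$, give a presentation of $R(\beta)[\Delta^{-1}]$.

\subsection{Simple modules}

For a simple module $L$ let $\varepsilon_i(L)$ be the largest $n$ such that $e(\nu)L\ne0$ for a word $\nu$ which begins with $n$ letters $i$. Define $\varepsilon_i^*(L)$ in the same way using the end of the word. The two lemmas below have mirror images, in which all products are reversed and $\varepsilon_i$ is replaced by $\varepsilon_i^*$.

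\begin{Lemma}[{\cite[\S3.2]{KL}, \cite[\S2]{LV}}]\label{lem:crystal}
Let $L$ be simple with $\varepsilon_i(L)>0$. Then there exist a simple module $L'$ and, up to grading shifts, a surjection $L(\alpha_i)\circ L'\to L$ and an exact sequence
$$0\to L\to L'\circ L(\alpha_i)\to K\to0$$
such that $\varepsilon_i(L'')<\varepsilon_i(L)$ for every composition factor $L''$ of $K$.
\end{Lemma}

The statement is usually given for the kernel of the surjection. The exact sequence is its dual, since duality reverses $\circ$ and fixes simple modules up to shift.

For any $R(\beta)$-module $M$ there is a homomorphism \cite[\S1.3]{KKK}
$$\Theta_M:R(\alpha_i)\circ M\to M\circ R(\alpha_i),\qquad u\otimes v\mapsto\varphi_1\cdots\varphi_h(v\otimes u),$$
which is natural in $M$. Its degree is $2n_i-(\alpha_i,\beta)$, where $n_i$ is the number of letters $i$ in a word of weight $\beta$. We let $z$ act on both sides through the factor $R(\alpha_i)$.

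\begin{Lemma}\label{lem:divisible}
If $L$ is simple and $\varepsilon_i(L)=0$ then $\Theta_L=z^{n_i}\Theta'$ for some homomorphism $\Theta'$.
\end{Lemma}

\begin{proof}
No word of $L$ begins with $i$. Hence the Mackey filtration \cite[Prop.~2.18]{KL} of the restriction of $L\circ R(\alpha_i)$ to $R(\alpha_i)\otimes R(\beta)$ has the single term $q^{-(\alpha_i,\beta)}R(\alpha_i)\otimes L$. By Frobenius reciprocity and Schur's lemma, the maps $R(\alpha_i)\circ L\to L\circ R(\alpha_i)$ form a free $\bbC[z]$-module on one generator of degree $-(\alpha_i,\beta)$. Now compare degrees.
\end{proof}

\section{The Coulomb category}\label{sec:coulomb}

In this section we recall the results of Cautis and Williams on $\cKP$ and describe the target of $\F$.

\subsection{Koszul-perverse sheaves}\label{sec:KP}

Let $G=\prod_{i\in I}GL(a_i)$ and $N=\bigoplus_{i\to j}\Hom(\bbC^{a_i},\bbC^{a_j})$. We assume throughout that $\alpha$ is strictly dominant, so in particular every $a_i$ is positive. Put $\calO=\bbC[[t]]$, $\calK=\bbC((t))$ and $\hGO=(G_\calO\rtimes\bbC^\times)\times\bbC^\times$, where the first $\bbC^\times$ rotates the loop and the second scales $N$. The derived space of triples $\calR$ satisfies
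$$\calR/\hGO\cong N_\calO/\hGO\times_{N_\calK/\hGK}N_\calO/\hGO .$$
A point consists of two $I$-graded lattices $L_0,L_1$ and an element $x\in N_\calK$ preserving both. Let $p_0,p_1$ be the two projections, and write $N_k=\{x\in N_\calK\,;\,xL_k\subset L_k\}$. Taking $L_0$ to be the standard lattice gives a map from $\calR$ to the affine Grassmannian $\Gr$ of $G$. For a dominant coweight $\lambda$, the classical locus over the orbit $\Gr_\lambda$ of $t^\lambda L_0$ is the vector bundle $\calR^\cl_\lambda$ with fiber $N_0\cap N_1$.

The derived category of coherent sheaves on $\calR/\hGO$ is monoidal under the convolution $*$ of correspondences \cite[\S5]{CW2}. For vector bundles on classical loci it is computed as follows. Over each triple $(L_0,L_1,L_2)$ one forms the derived intersection
\begin{equation}\label{eq:conv}
(N_0\cap N_1)\times_{N_1}(N_1\cap N_2),
\end{equation}
takes the tensor product of the two bundles there, and pushes forward along the map forgetting $L_1$.

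We write $q$ for the loop shift and for the corresponding character, normalized so that the line $\bbC t$ has character $q^2$. The Koszul shift is $[1]\la-1\ra$, where $\la-1\ra$ is the scaling character of $N^\vee$. Half-integer cohomological shifts are treated formally, as in \cite{CW1,CV}. Let $G_\lambda$ be the centralizer of $\lambda$. Then $G_\lambda\times\bbC^\times\times\bbC^\times$ is the reductive quotient of the stabilizer of $t^\lambda L_0$, so its representations define vector bundles on $\Gr_\lambda$.

\begin{Theorem}[{\cite[Thms.~1.1, 1.2 and \S\S3--6]{CW2}}]\label{thm:CW}
The heart $\cKP$ of the Koszul-perverse t-structure has the following properties.
\begin{enumerate}
\item It has finite length, is stable under both shifts, and is rigid monoidal with exact product $*$.
\item Its simple objects $\cP(\lambda,U)$ are indexed by a dominant coweight $\lambda$ and an irreducible representation $U$ of $G_\lambda\times\bbC^\times\times\bbC^\times$. The object $\cP(\lambda,U)$ is supported over $\overline{\Gr}_\lambda$. Over $\Gr_\lambda$ it is the pullback of $U[\frac12\dim\Gr_\lambda+k]$ to $\calR^\cl_\lambda$, where $-k$ is the scaling weight of $U$.
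\item The duals are $\rd\cF=\bbD_0(\cF)^*$ and $\ld\cF=\bbD_0(\cF^*)$. Here $\bbD_k=\mathcal Hom(-,p_k^!\calO)$, the involution $(-)^*$ exchanges the two lattices, and the evaluation maps are $\cF*\rd\cF\to1$ and $\ld\cF*\cF\to1$.
\end{enumerate}
\end{Theorem}

We write $\cF\sim\cG$ if $\cF$ and $\cG$ are isomorphic up to loop and Koszul shifts. A \emph{constituent} of $\cF$ is any shift of a simple subquotient of $\cF$. The category $\cKP$ splits into blocks indexed by the affine root lattice. An object has weight $\wt(\cF)=\sum_{i\in I}\beta_i\alpha_i+n\delta$ if $L_1$ has virtual codimension $(\beta_i)$ in $L_0$ along its support and the diagonal $\bbC^\times\subset G$ acts on it with weight $n$. Weights add under $*$.

\subsection{Factorization categories}\label{sec:fact}

The stack $\calR/\hGO$ is the fiber over the origin of families over $X^m$ and over $X^{(m)}=\Spec\Sym_m$, see \cite[\S7]{CW2} and \cite[\S3.2]{CV}. Let $\iota$ be the inclusion of this fiber, and $\calD_{X^m}$, $\calD_{X^{(m)}}$ the derived categories of coherent sheaves on the families. The coordinates $x_1,\dots,x_m$ of $X^m$ have the same loop degree as $t$. Convolution defines products
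$$\odot:\calD_{X^m}\times\calD_{X^n}\to\calD_{X^{m+n}},\qquad \circ:\calD_{X^{(m)}}\times\calD_{X^{(n)}}\to\calD_{X^{(m+n)}}.$$
They are compatible with base change, and are intertwined by the pushforward $\Pi_*$ along $X^m\to X^{(m)}$. In particular $\iota_*\cF\circ\iota_*\cG\cong\iota_*(\cF*\cG)$.

As in \cite[\S5.2]{CV} the product $\circ$ is twisted by a loop shift, which in our conventions is $q^{\sum_{i\to j}\beta_j\gamma_i}$ for factors of weights $\beta$ and $\gamma$. The twist adds $\la\beta,\gamma\ra-\la\gamma,\beta\ra$ to the degree of a map exchanging these factors. It matters only in Proposition \ref{prop:action}, and elsewhere we omit loop shifts from $\circ$-products. We do not twist $*$.

The objects of $\calD_{X^{(m)}}$ supported over the origin form the triangulated subcategory generated by the image of $\iota_*$. By definition $\cKP_{X^{(m)}}$ is the heart of the Koszul-perverse t-structure on this subcategory, for which $\iota_*$ is t-exact.

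\begin{Lemma}\label{lem:iota}
The category $\cKP_{X^{(m)}}$ has finite length. The functor of hearts $\iota_*:\cKP\to\cKP_{X^{(m)}}$ is fully faithful and bijective on simples, and its image is closed under subquotients.
\end{Lemma}

\begin{proof}
Let $\cF,\cG\in\cKP$. The Koszul resolution of the origin shows that $\iota^*\iota_*\cF$ lies in degrees $\le0$, with $\cF$ as its cohomology in degree zero. Hence $\Hom(\iota_*\cF,\iota_*\cG)=\Hom(\cF,\cG)$. So the images of the simple objects have scalar endomorphisms and no maps between them. Their iterated extensions therefore form an abelian subcategory of the heart, of finite length, in which they are the simple objects. This is the whole heart because they generate the triangulated category. The last claim follows by induction on length.
\end{proof}

We will omit $\iota_*$ from the notation. The category $\calA=\bigoplus_{m\ge0}\cKP_{X^{(m)}}$ is monoidal, and $\circ$ is exact on it because $*$ is exact. The category $\cKP_{X^{(\bullet)}}$ is the colimit of the $\cKP_{X^{(m)}}$ under pushforward along the maps $D\mapsto dD$ on divisors, and products in it are computed on representatives. The transition functors are exact and commute with $\iota_*$. It is therefore enough to construct $\F$ with values in $\calA$, identifying the simple objects of each summand with those of $\cKP$.

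We also use the abelian category $\Pro(\calA)$ of pro-objects, on which $\circ$ is again exact. For $\cF\in\cKP$ let $\cF_z=\cF\boxtimes\calO_X\in\calD_X$, and let $\widehat\cF$ be the pro-object $(\cF_z\otimes\bbC[z]/z^n)_n$. Given $\cF_1,\dots,\cF_m\in\cKP$, put $\cG=(\cF_1)_z\odot\dots\odot(\cF_m)_z$. Then $\widehat\cF_1\circ\dots\circ\widehat\cF_m$ is the completion of $\Pi_*\cG$ at the origin. If $W$ is a finite dimensional graded $\bbC[x_1,\dots,x_m]$-module, then $\Pi_*(\cG\otimes W)$ is an iterated extension of shifts of $\cF_1*\dots*\cF_m$. So it lies in $\calA$ and is exact in $W$. By the Artin--Rees lemma it follows that
\begin{equation}\label{eq:flat}
\widehat\cF_1\circ\dots\circ\widehat\cF_m\ \text{ is flat over }\ \bbC[x_1,\dots,x_m].
\end{equation}
In particular nonzero homogeneous polynomials act on it injectively. Its reduction modulo the augmentation ideal $\Sym_m^+$ is the restriction $\iota^*\Pi_*\cG$, and so belongs to $\cKP$.

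\subsection{Renormalized $r$-matrices}\label{sec:r}

Where the divisors carrying two objects are disjoint, their products in either order agree with their exterior product. This gives an isomorphism $\sigma$ between the two products over that locus. It is natural, commutes with base change and with $\Pi_*$, and satisfies the identities of a symmetric braiding.

For nonzero $\cF,\cG\in\cKP$ let $d(\cF,\cG)$ be the least integer $n$ such that the map $(x_1-x_2)^n\sigma$ on $\cF_z\odot\cG_z$ extends over the diagonal. For $n\ge d(\cF,\cG)$ we denote the extension by $\bfR^n_{\cF,\cG}$ and its fiber at the origin by
$$\bfr^n_{\cF,\cG}:q^{2n}\cF*\cG\to\cG*\cF.$$
The renormalized $r$-matrix $\bfr_{\cF,\cG}$ is the case $n=d(\cF,\cG)$. By \cite[\S\S4--5]{CW1} and \cite[\S7]{CW2} these are well defined and have the following properties.
\begin{enumerate}[label=(R\arabic*),leftmargin=11mm]
\item The map $\bfr^n_{\cF,\cG}$ is natural in $\cF$ and $\cG$, and it is nonzero if and only if $n=d(\cF,\cG)$.
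\item We have $\bfr^{m+n}_{\cF,\cG*\cH}=(\cG*\bfr^n_{\cF,\cH})(\bfr^m_{\cF,\cG}*\cH)$ whenever the right side is defined, and likewise for a product in the first variable.
\item The integer $\fb(\cF,\cG)=d(\cF,\cG)+d(\cG,\cF)$ is nonnegative. If it is zero then $\bfr_{\cF,\cG}$ and $\bfr_{\cG,\cF}$ are inverse to each other. Otherwise their composites vanish.
\end{enumerate}
Restricting $\bfR^n_{\cF,\cG}$ to $x_2=0$ and completing gives a natural map $\widehat\cF\circ\cG\to\cG\circ\widehat\cF$, for which we use the same symbol. It satisfies $\bfR^{n+1}=z\bfR^n$ and reduces to $\bfr^n$ modulo $z$.

For objects lying in single blocks we set, adapting a notation of \cite{KKKO2},
$$\tLa(\cF,\cG)=d(\cF,\cG)+\la\wt\cF,\wt\cG\ra .$$
Thus
\begin{equation}\label{eq:b}
\tLa(\cF,\cG)+\tLa(\cG,\cF)=\fb(\cF,\cG)+(\wt\cF,\wt\cG).
\end{equation}
The integers $d$, $\fb$ and $\tLa$ are insensitive to shifts. In each variable they are subadditive on products and do not increase on passing to a subquotient (Lemma \ref{lem:sub}). We refer to these two facts together as \emph{subadditivity}.

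A simple object $\cM$ is \emph{real} if $d(\cM,\cM)=0$ and $\bfr_{\cM,\cM}$ is a scalar, necessarily $\pm1$. This is equivalent to the simplicity of $\cM*\cM$, see Appendix \ref{app}. The image of $\bfr_{\cF,\cG}$ is denoted $\cF\hd\cG$.

\section{Duality functors}\label{sec:duality}

In this section we attach a functor $\F$ to a family of real simple objects and give a criterion for its exactness.

\begin{Definition}
A \emph{weak duality datum} is a family $(\cM_i\,;\,i\in I_\af)$ of real simple objects of $\cKP$ such that $\wt\cM_i=\alpha_i$, and $\tLa(\cM_i,\cM_j)\le0$ for $i\ne j$.
\end{Definition}

When equality holds this is a duality datum in the sense of \cite[\S4]{CV}, and the operators below are the ones defined there. We fix a weak duality datum for the rest of this section.

\subsection{The functor $\F$}\label{sec:functor}

Put $\hM(\nu)=\hM_{\nu_1}\circ\dots\circ\hM_{\nu_h}$, and let $\hM(\beta)$ be the sum of the $\hM(\nu)$ over all words of weight $\beta$. For $i\ne j$ choose nonzero multiples $p_{ij}(u,v)$ of $(u-v)^{-\la\alpha_i,\alpha_j\ra}$ such that $p_{ij}(u,v)p_{ji}(v,u)=Q_{ij}(u,v)$. The exponents may be negative. Let $p_{ii}$ be the sign $\bfr_{\cM_i,\cM_i}$. By the definition of a weak duality datum, the map $\sigma\, p_{ij}(x_1,x_2)$ on $(\cM_i)_z\odot(\cM_j)_z$ extends over the diagonal. We apply it in positions $k$ and $k+1$, push forward by $\Pi$ and complete. This gives maps
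$$\varphi_k:\hM(\nu)\to\hM(s_k\nu).$$

\begin{Proposition}\label{prop:action}
The maps $\varphi_k$, the coordinates $x_k$ and the projections $e(\nu)$ define a graded right action of $R(\beta)$ on $\hM(\beta)$.
\end{Proposition}

\begin{proof}
The braid relations and \eqref{eq:phi} hold away from the diagonals, because $\sigma$ is a symmetric braiding. So they hold after multiplication by a power of $\Delta$, and then on $\hM(\beta)$ itself by \eqref{eq:flat}. We obtain an anti-homomorphism from $R(\beta)$ to the localization at $\Delta$ of the graded endomorphism ring of $\hM(\beta)$. That ring has no $\Delta$-torsion, and we must check that it contains the image of $\tau_k$.

This amounts to showing that the endomorphism $\varphi_1-1$ of $\hM_i\circ\hM_i$ takes values in the image of $x_1-x_2$. On the diagonal, $\bfR^0_{\cM_i,\cM_i}$ is a degree zero endomorphism of $(\cM_i*\cM_i)_z$. Since $\cM_i*\cM_i$ is simple it is a constant, namely $p_{ii}$. Hence $\varphi_1$ induces the identity modulo $x_1-x_2$, as required.

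Finally, for $i\ne j$ the degree of $\varphi_1$ on $\hM_i\circ\hM_j$ is $-2\la\alpha_i,\alpha_j\ra$ before the twist of \S\ref{sec:fact}. After the twist it is $-(\alpha_i,\alpha_j)$, which is the degree of $\tau_1e(i,j)$.
\end{proof}

For an $R(\beta)$-module $M$ we define
$$\F(M)=\hM(\beta)\otimes_{R(\beta)}M\in\Pro(\calA).$$
This functor is right exact and commutes with $q$. It is monoidal because $\hM(\beta)\circ\hM(\gamma)$ is, as a module over $R(\beta)\otimes R(\gamma)$, the summand of $\hM(\beta+\gamma)$ cut out by the idempotent defining induction. A finite dimensional module is killed by a power of $\Sym_h^+$, so $\F$ restricts to a monoidal functor $\calC\to\calA$. We have $\F(R(\alpha_i))=\hM_i$ and $\F(L(\alpha_i))=\cM_i$.

\subsection{A criterion for exactness}\label{sec:criterion}

Let $\T_k$ be the left derived functors of $\F$, with values in $\Pro(\calA)$. A module is \emph{acyclic} if $\T_k$ vanishes on it for all $k>0$. A product of acyclic modules is acyclic. Indeed, the product of two projective resolutions is a projective resolution, the functor $\F$ is monoidal, and $\circ$ is exact on $\Pro(\calA)$.

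\begin{Lemma}\label{lem:key}
Let $L$ be a simple $R(\beta)$-module and suppose that $\cT=\T_k(L)$ is nonzero. Then $\cT$ is an object of $\cKP$ of weight $\beta$, and for each $i\in I_\af$ we have
$$\varepsilon_i(L)=0\ \Rightarrow\ \tLa(\cM_i,\cT)\le0,\qquad\qquad \varepsilon_i^*(L)=0\ \Rightarrow\ \tLa(\cT,\cM_i)\le0.$$
\end{Lemma}

\begin{proof}
Let $\bar R=R(\beta)/\Sym_h^+R(\beta)$. The Koszul complex on the elementary symmetric polynomials is a free resolution of $\bar R$. So $\bar R$ is acyclic by \eqref{eq:flat}, and $\F(\bar R)$ is an object of $\cKP$ of weight $\beta$. Choose a resolution $P_\bullet\to L$ by free $\bar R$-modules of finite rank. By Lemma \ref{lem:iota}, $\cC_\bullet=\F(P_\bullet)$ is a complex in $\cKP$. Hence $\cT=H_k(\cC_\bullet)$ lies in $\cKP$ and has weight $\beta$.

We prove the first implication, the second being its mirror image. The complexes $R(\alpha_i)\circ P_\bullet$ and $P_\bullet\circ R(\alpha_i)$ are resolutions by acyclic modules. Thus $\T_k(\Theta_L)$ is the map $\hM_i\circ\cT\to\cT\circ\hM_i$ induced on homology by
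$$\F(\Theta_{P_\bullet}):\hM_i\circ\cC_\bullet\to\cC_\bullet\circ\hM_i .$$

We first identify this map. By construction $\F(\Theta_{R(\beta)})$ applies $\varphi_1,\dots,\varphi_h$ in turn, moving $\hM_i$ past all the other factors. Where $z$ differs from all the coordinates $x_l$ of those factors, it is therefore $\sigma\,p(z)$ with
$$p(z)=\sum_\nu\prod_{l=1}^hp_{i\nu_l}(z,x_l)\,e(\nu).$$
Modulo $\Sym_h^+$ the $x_l$ are nilpotent. So this locus becomes $z\ne0$, and $p(z)$ becomes a Laurent polynomial in $z$. Its coefficients are $\mathfrak S_h$-invariant, hence central in $\bar R$. It follows that for $m,n\gg0$
$$z^{m+n}\,\F(\Theta_{P_\bullet})=\bfR^n_{\cM_i,\cC_\bullet}\cdot z^mp(z).$$
The leading term of $p(z)$ is $c\,z^{n_i-\la\alpha_i,\beta\ra}$ with $c\in\bbC^\times$. The other coefficients are central of positive degree, so they act by zero on $L$ and hence on $\cT$. Put $d=d(\cM_i,\cT)$ and $\ell=\tLa(\cM_i,\cT)=d+\la\alpha_i,\beta\ra$. Passing to homology and using the naturality of $\bfR^n$, we get
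$$z^{m+n}\,\T_k(\Theta_L)=c\,z^{m+n_i-\la\alpha_i,\beta\ra}\,\bfR^n_{\cM_i,\cT}=c\,z^{m+n+n_i-\ell}\,\bfR^d_{\cM_i,\cT}.$$

Now suppose that $\varepsilon_i(L)=0$ and $\ell>0$. Write $\Theta_L=z^{n_i}\Theta'$ as in Lemma \ref{lem:divisible}. Since $z$ acts injectively on $\cT\circ\hM_i$, we can cancel to obtain $c\,\bfR^d_{\cM_i,\cT}=z^\ell\,\T_k(\Theta')$. Reducing modulo $z$ gives $\bfr_{\cM_i,\cT}=0$, which contradicts (R1).
\end{proof}

\begin{Proposition}\label{prop:criterion}
Suppose that some finite dimensional module is not acyclic. Then there is a simple object $\cS\in\cKP$ of nonzero weight such that
$$\tLa(\cM_i,\cS)\le0\quad\text{and}\quad\tLa(\cS,\cM_i)\le0\qquad\text{for all } i\in I_\af.$$
\end{Proposition}

\begin{proof}
Let $\beta$ have minimal height among the weights of such modules. This height is at least two, because $\hM_i$ is flat over $R(\alpha_i)$. Some simple $R(\beta)$-module is not acyclic, and we let $\cS$ be a constituent of one of its higher derived images. It has weight $\beta$ by Lemma \ref{lem:key}.

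Fix $i\in I_\af$. Consider the pairs $(L,k)$ such that $L$ is simple, $k>0$ and $\cS$ is a constituent of $\T_k(L)$. Choose one for which $\varepsilon_i(L)$ is minimal. Suppose that $\varepsilon_i(L)>0$, and take the sequence
$$0\to L\to L'\circ L(\alpha_i)\to K\to0$$
of Lemma \ref{lem:crystal}. The middle term is acyclic, since both of its factors are acyclic by the choice of $\beta$. Hence $\T_k(L)\cong\T_{k+1}(K)$. So $\cS$ is a constituent of $\T_{k+1}(L'')$ for some composition factor $L''$ of $K$. As $\varepsilon_i(L'')<\varepsilon_i(L)$, this contradicts the choice of $L$.

Thus $\varepsilon_i(L)=0$, and Lemma \ref{lem:key} gives $\tLa(\cM_i,\cS)\le\tLa(\cM_i,\T_k(L))\le0$. Minimizing $\varepsilon_i^*$ instead gives $\tLa(\cS,\cM_i)\le0$.
\end{proof}

\section{Some objects in $\cKP$}\label{sec:objects}

This section contains the geometric computations needed to construct a weak duality datum.

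\subsection{Two convolution formulas}

Let $w=(w_{i,a})$, for $i\in I$ and $1\le a\le a_i$, be the coordinates of the diagonal torus of $G$. If $\cF\in\cKP$ is supported over $\overline{\Gr}_\lambda$, we define its \emph{leading term} to be
$$\ch_\lambda(\cF)=\sum_U\,[\cF:\cP(\lambda,U)]\,\ch U.$$
This is a Laurent polynomial in $w$, $q$ and the scaling character, and it can be read off from the restriction of $\cF$ over $\Gr_\lambda$. When $\Gr_\lambda$ is closed it determines all the composition factors of $\cF$. The next lemma is a K-theoretic form of the multiplication rule for the associated graded of the Coulomb branch algebra \cite[\S6]{BFN}.

\begin{Lemma}\label{lem:leading}
Let $\cF$ and $\cG$ be supported over $\overline{\Gr}_\lambda$ and $\overline{\Gr}_\mu$. Take $L_1=t^\lambda L_0$ and $L_2=t^{\lambda+\mu}L_0$, and set
$$W'=N_1/(N_0\cap N_1+N_1\cap N_2),\qquad W''=(N_0\cap N_2)/(N_0\cap N_1\cap N_2).$$
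Then
$$\ch_{\lambda+\mu}(\cF*\cG)(w)=\ch_\lambda(\cF)(w)\cdot\ch_\mu(\cG)(q^{2\lambda}w)\cdot\ch{\textstyle\bigwedge}^\bullet(W'\oplus W'')^\vee.$$
The last factor is $1$ if $\lambda=0$ or $\mu=0$.
\end{Lemma}

\begin{proof}
We may assume that $\cF$ and $\cG$ are simple. Over $\Gr_{\lambda+\mu}$ the map forgetting $L_1$ is an isomorphism, and $(L_0,L_1)$ and $(L_1,L_2)$ lie in the open orbits. The two bundles contribute the first two factors. The substitution occurs because the torus acts on $L_1/tL_1$ with weights $q^{2\lambda}w$.

It remains to account for the structure sheaf of \eqref{eq:conv}. Its cohomology in degree $-a$ is the bundle $\bigwedge^a(W')^\vee$ on $N_0\cap N_1\cap N_2$. This in turn has a Koszul resolution on $N_0\cap N_2$. So the pushforward is an iterated extension of the objects $\bigwedge^a(W')^\vee\otimes\bigwedge^b(W'')^\vee[a+b]$ on $\calR^\cl_{\lambda+\mu}$. These have scaling weight $-a-b$, so they sit in the degrees prescribed by Theorem \ref{thm:CW}(b).
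\end{proof}

For $1\le k\le a_i$ let $\omega_{i,k}$ be the $k$th fundamental coweight of $GL(a_i)$. Its orbit is closed and consists of the lattices $tL_0\subset L_1\subset L_0$ such that $L_0/L_1$ has dimension $k$ and is concentrated at $i$. The dual coweight $\omega_{i,k}^*$ is obtained by exchanging $L_0$ and $L_1$. Over the lattices which agree with $L_0$ away from $i$ and are contained in $L_0$, the spaces $N_0\cap N_1$ form a vector bundle. The same is true over those which contain $L_0$. We denote either bundle projection by $\pi$.

\begin{Lemma}\label{lem:vertex}
Let $(\lambda,\mu)$ be $(\omega_{i,k},\omega_{i,l})$ or $(\omega^*_{i,k},\omega^*_{i,l})$, and let $m:\Gr_\lambda\ttimes\Gr_\mu\to\overline{\Gr}_{\lambda+\mu}$ be the map forgetting $L_1$. Then, up to a cohomological shift,
$$\cP(\lambda,U)*\cP(\mu,U')\cong\pi^*m_*(U\tbox U').$$
\end{Lemma}

\begin{proof}
The three lattices form a monotone chain and differ only at $i$. So for each arrow of $Q$ the corresponding summands of $N_0,N_1,N_2$ also form a monotone chain. Hence the intersection \eqref{eq:conv} is transverse and equal to $N_0\cap N_2$. It is thus the pullback along $m$ of the bundle $\pi$, and the claim follows by flat base change.
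\end{proof}

\subsection{Some relations}

Let $\cP_{i,n}$ be the simple object with coweight $\omega_{i,1}$ and leading term $w_{i,1}^n$. It is given by the line bundle $(L_0/L_1)^n$ and has weight $\alpha_i+n\delta$. We abbreviate $\cP_i=\cP_{i,0}$. Let $\cV_i$ and $\phi_i$ be the simple objects with coweight $0$ and leading terms $\sum_aw_{i,a}$ and $\prod_aw_{i,a}$. By Lemma \ref{lem:leading} the object $\phi_k$ is invertible, it commutes with every simple object up to a loop shift, and
\begin{equation}\label{eq:dphi}
d(\cP_{i,n},\phi_k^{\pm1})=\mp\delta_{ik}.
\end{equation}

\begin{Proposition}\label{prop:relations}
Let $i,j\in I$ and $m,n\in\bbZ$.
\begin{enumerate}
\item The object $\cP_{i,n}$ is real.
\item We have $\cV_i\hd\cP_{i,n}\sim\cP_{i,n+1}$ and $\tLa(\cP_{i,n+1},\cP_{i,n})=2$. If $m<n$ then $\tLa(\cP_{i,m},\cP_{i,n})\le0$.
\item If $i\ne j$ then $\tLa(\cP_{i,m},\cP_{j,n})=0$.
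\item If $i$ and $j$ are adjacent then the constituents of $\cP_i*\cP_j$ are $\cP_i\hd\cP_j$ and $\cP_j\hd\cP_i$. Moreover
$$\tLa(\cP_j,\cP_i\hd\cP_j)=0,\qquad \cP_i\hd\cP_{j,-1}\sim\cP_j\hd\cP_{i,-1}.$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Affine Schubert varieties have rational singularities \cite{Fa}. So by Lemma \ref{lem:vertex} the square of $\cP_{i,n}$ is a shift of the line bundle $\pi^*\det(L_0/L_2)^n$ on a vector bundle over the projective variety $\overline{\Gr}_{2\omega_{i,1}}$. An endomorphism of any loop degree is a scaling invariant function on this vector bundle, hence a constant.

For the other parts we use the following observation. Suppose that $\cF*\cG$ has composition factors $\cC,q^2\cD$ and that $\cG*\cF$ has composition factors $\cC,\cD$, where $\cC\not\sim\cD$. Since the $r$-matrices are nonzero, $d(\cF,\cG)\in\{0,-1\}$ and $d(\cG,\cF)\in\{0,1\}$. The two products are not isomorphic up to shift, so $\fb(\cF,\cG)>0$. Therefore
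\begin{equation}\label{eq:two}
d(\cF,\cG)=0,\qquad d(\cG,\cF)=1,\qquad\cF\hd\cG\sim\cC,\qquad\cG\hd\cF\sim\cD.
\end{equation}

(b) Put $w'=w_{i,2}+\dots+w_{i,a_i}$. The leading terms of $\cP_{i,n}*\cV_i$ and $\cV_i*\cP_{i,n}$ are $w_{i,1}^n(w'+q^2w_{i,1})$ and $w_{i,1}^n(w'+w_{i,1})$. If $a_i>1$ we apply \eqref{eq:two}, while if $a_i=1$ both products are simple. In either case
$$d(\cP_{i,n},\cV_i)\le0,\qquad d(\cV_i,\cP_{i,n})=1,\qquad\cV_i\hd\cP_{i,n}\sim\cP_{i,n+1}.$$
Proposition \ref{prop:real}(b) now gives $d(\cP_{i,n+1},\cP_{i,n})=1$ and $d(\cP_{i,n},\cP_{i,n+1})=-1$. For $m<n$ the object $\cP_{i,n}$ is a constituent of $\cV_i*\dots*\cV_i*\cP_{i,m+1}$, so $d(\cP_{i,m},\cP_{i,n})\le-1$ by subadditivity.

(c) If $i$ and $j$ are not adjacent then $W'=W''=0$ in Lemma \ref{lem:leading}. The two products are then the same simple object, and $d=0$. Suppose that $i\to j$. Only the matrix entry of this arrow joining the first basis vectors contributes to $W'$ and $W''$. Let $u$ be the character of the dual of this line in $N$. It equals $w_{i,1}/w_{j,1}$ times a character of $\bbC^\times\times\bbC^\times$. On this line $(N_0,N_1,N_2)$ is $(\calO,t^{-1}\calO,\calO)$ for the product $\cP_{i,m}*\cP_{j,n}$, and it is $(\calO,t\calO,\calO)$ for $\cP_{j,n}*\cP_{i,m}$. The leading terms of these two products are therefore
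$$w_{i,1}^mw_{j,1}^n(1+q^2u)\qquad\text{and}\qquad w_{i,1}^mw_{j,1}^n(1+u).$$
By \eqref{eq:two} we get $d(\cP_{i,m},\cP_{j,n})=0=-\la\alpha_i,\alpha_j\ra$ and $d(\cP_{j,n},\cP_{i,m})=1=-\la\alpha_j,\alpha_i\ra$.

(d) The first and last claims are symmetric in $i$ and $j$, so for these we may assume that $i\to j$. The first then follows from \eqref{eq:two}. So does the last, since up to shifts both objects have leading term $w_{j,1}^{-1}$. For the remaining claim, with either orientation, put $\cC=\cP_i\hd\cP_j$. Proposition \ref{prop:real}(b) gives $\fb(\cC,\cP_j)=0$ and $\tLa(\cC,\cP_j)=\tLa(\cP_i,\cP_j)+1=1$. Hence $\tLa(\cP_j,\cC)=0$ by \eqref{eq:b}.
\end{proof}

\subsection{Duals}

Apart from the positivity of the $a_i$, strict dominance is used only in the following lemma.

\begin{Lemma}\label{lem:dominance}
Let $\cN$ be a constituent of a product of objects $\cP_{i,n}$ with $n\le0$. Then for all $j\in I$
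$$\tLa(\cP_j,\ld\cN)\le0\le\tLa(\cP_j,\cN).$$
\end{Lemma}

\begin{proof}
We first compute $\rrd\cP_j=\bbD_1\bbD_0(\cP_j)$. Restricted to $\calR^\cl_{\omega_{j,1}}/\hGO$, each projection $p_k$ is a regular embedding followed by a projective bundle. In terms of the lattices at the vertex $j$, the two relative tangent complexes have classes
$$T_0=\Hom(L_1/tL_0,L_0/L_1)-N_0/(N_0\cap N_1),\qquad T_1=\Hom(L_0/L_1,t^{-1}L_1/L_0)-N_1/(N_0\cap N_1).$$
By Grothendieck duality $\rrd\cP_j$ is given by the line bundle $\det T_0\otimes(\det T_1)^{-1}$. Put $y_k=\prod_a(w_{j,1}/w_{k,a})$. Up to shifts, $\det T_0$ has character $y_j\prod_{k\to j}y_k^{-1}$ and $\det T_1$ has character $y_j^{-1}\prod_{j\to k}y_k$. The ratio is $\prod_ky_k^{(\alpha_j,\alpha_k)}$, which means that
$$\rrd\cP_j\sim\cP_{j,(\alpha,\alpha_j)}*\prod_{k\in I}\phi_k^{-(\alpha_j,\alpha_k)}.$$

Let $n\le0$. Since $(\alpha,\alpha_j)>0$, Proposition \ref{prop:relations}(b,c) and \eqref{eq:dphi} give
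$$d(\cP_{i,n},\rrd\cP_j)\le-\la\alpha_i,\alpha_j\ra+(\alpha_i,\alpha_j)=\la\alpha_j,\alpha_i\ra.$$
Using Proposition \ref{prop:real}(d) three times, and then subadditivity, we find
$$d(\cP_j,\ld\cN)=d(\ld\cN,\rd\cP_j)=d(\rd\cP_j,\cN)=d(\cN,\rrd\cP_j)\le\la\alpha_j,\wt\cN\ra.$$
This is the first inequality. The second follows from it, because $d(\cP_j,\cN)=d(\ld\cN,\cP_j)$ and hence $\tLa(\cP_j,\cN)+\tLa(\cP_j,\ld\cN)=\fb(\cP_j,\ld\cN)\ge0$.
\end{proof}

\section{Root objects}\label{sec:roots}

In this section we construct the member of the duality datum attached to the affine vertex. The objects $\cN_\gamma$ below are denoted $\cM(\gamma-\delta)$ in \cite[\S6]{CV}.

\begin{Proposition}\label{prop:roots}
There exist real simple objects $\cN_\gamma$ of weight $\gamma-\delta$, for $\gamma\in\Phi^+$, such that
\begin{enumerate}
\item $\cN_{\alpha_i}=\cP_{i,-1}$, and $\cN_\gamma\sim\cP_i\hd\cN_{\gamma-\alpha_i}$ whenever $\gamma-\alpha_i\in\Phi^+$,
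\item $\tLa(\cN_\gamma,\cP_j)\le0$ and $\tLa(\cP_j,\cN_\gamma)\le\max\{(\alpha_j,\gamma),0\}$ for all $j\in I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on the height of $\gamma$. Simple roots are covered by Proposition \ref{prop:relations}. Otherwise there is some $i$ such that $\beta=\gamma-\alpha_i$ is a positive root, and for each such $i$ we put $\cH_i=\cP_i\hd\cN_\beta$. Since $(\alpha_i,\beta)=-1$, induction and Lemma \ref{lem:dominance} give $\tLa(\cP_i,\cN_\beta)=0$, and \eqref{eq:b} gives $\fb(\cP_i,\cN_\beta)\le1$. By Proposition \ref{prop:real} the object $\cH_i$ is real and simple, $d(\cP_i,\cH_i)=d(\cP_i,\cN_\beta)$ and $\fb(\cP_i,\cH_i)=0$. In other words
\begin{equation}\label{eq:Hi}
\tLa(\cP_i,\cH_i)=1,\qquad\tLa(\cH_i,\cP_i)=0.
\end{equation}

Suppose that $\cH_j$ is also defined, with $j\ne i$, so that $(\alpha_j,\beta)=1-(\alpha_i,\alpha_j)$. If $i$ and $j$ are adjacent then $\beta=\alpha_j$, and $\cH_i\sim\cH_j$ by Proposition \ref{prop:relations}(d). If they are not, then $\beta-\alpha_j\in\Phi^+$, and $\cP_i*\cP_j\cong\cP_j*\cP_i$ is real and simple by Proposition \ref{prop:real}(e). Up to shifts both $\cH_i$ and $\cH_j$ embed in $\cN_{\beta-\alpha_j}*(\cP_i*\cP_j)$, which has only one simple subobject. So again $\cH_i\sim\cH_j$. We take $\cN_\gamma$ to be any one of the $\cH_i$, and (a) holds.

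The first inequality in (b) follows from \eqref{eq:Hi} if $j=i$ and from subadditivity if $j\ne i$. Consider the second. If $(\alpha_j,\gamma)>0$ then $\cH_j$ is defined and \eqref{eq:Hi} applies to it. So assume that $(\alpha_j,\gamma)\le0$, which forces $j\ne i$. If $(\alpha_j,\beta)\le0$ then subadditivity suffices.

In the remaining case $i$ and $j$ are adjacent and $(\alpha_j,\beta)=1$. Then $\beta'=\beta-\alpha_j$ is a positive root with $(\alpha_i,\beta')=0$ and $(\alpha_j,\beta')=-1$, so $\tLa(\cP_i,\cN_{\beta'})\le0$ and $\tLa(\cP_j,\cN_{\beta'})\le0$. The object $\cN_\gamma$ is a constituent of $\cP_i*\cP_j*\cN_{\beta'}$, and hence of
$$(\cP_j\hd\cP_i)*\cN_{\beta'}\qquad\text{or}\qquad(\cP_i\hd\cP_j)*\cN_{\beta'}.$$
By Proposition \ref{prop:relations}(d) and subadditivity, the first option gives $\tLa(\cP_i,\cN_\gamma)\le0$, contradicting \eqref{eq:Hi}. The second gives $\tLa(\cP_j,\cN_\gamma)\le0$, as required.
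\end{proof}

\begin{Corollary}\label{cor:datum}
The objects $\cM_i=\cP_i$ for $i\in I$ and $\cM_0=\ld\cN_\theta$ form a weak duality datum. For each $i\in I$, the objects $\ld\cP_{i,-1}$ and $\cV_i$ are constituents of products of the $\cM_j$.
\end{Corollary}

\begin{proof}
The object $\cM_0$ is real and simple of weight $\alpha_0$. For $i\ne j$ in $I$ the required inequality is Proposition \ref{prop:relations}(c). For $j\in I$, Lemma \ref{lem:dominance} gives $\tLa(\cM_j,\cM_0)\le0$. Since $d(\cM_0,\cM_j)=d(\cP_j,\cN_\theta)$ and $\theta$ is dominant, we also have
$$\tLa(\cM_0,\cM_j)=\tLa(\cP_j,\cN_\theta)-(\alpha_j,\theta)\le0.$$

We omit shifts in the rest of the proof. The surjection $\cP_j*\cN_\beta\to\cN_{\beta+\alpha_j}$ yields by adjunction a nonzero map $\ld\cN_{\beta+\alpha_j}*\cP_j\to\ld\cN_\beta$. One can pass from $\theta$ to $\alpha_i$ inside $\Phi^+$ by subtracting simple roots, so the claim for $\ld\cP_{i,-1}=\ld\cN_{\alpha_i}$ follows. In the same way, the surjection $\cV_i*\cP_{i,-1}\to\cP_i$ yields an embedding of $\cV_i$ in $\cP_i*\ld\cP_{i,-1}$.
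\end{proof}

\section{Properties of the functor $\F$}\label{sec:F}

Let $\F$ be the monoidal functor attached to the datum of Corollary \ref{cor:datum}. The three propositions of this section together prove Theorem \ref{thm:main}.

\subsection{Exactness}\label{sec:exact}

\begin{Proposition}\label{prop:exact}
Every finite dimensional module is acyclic. In particular $\F$ is exact on $\calC$.
\end{Proposition}

\begin{proof}
Suppose not. Let $\cS=\cP(\lambda,U)$ be the simple object given by Proposition \ref{prop:criterion} and $\beta\ne0$ its weight. By \eqref{eq:b} we have $(\alpha_i,\beta)\le0$ for all $i\in I_\af$. Now $\delta$ is a combination of all the $\alpha_i$ with positive coefficients and $(\delta,\beta)=0$. So all these pairings vanish, and $\beta\in\bbZ\delta$.

The inequalities of Proposition \ref{prop:criterion} therefore read $d(\cM_i,\cS)\le0$ and $d(\cS,\cM_i)\le0$. By subadditivity they persist when $\cM_i$ is replaced by any constituent $\cF$ of a product of the $\cM_j$. By (R3) both integers are then zero, and $\cF*\cS\cong\cS*\cF$ without any shift. By Corollary \ref{cor:datum} this applies to $\cF=\cV_i$ and to $\cF=\cP_i$.

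Let $\chi=\ch U$. For $\cF=\cV_i$, Lemma \ref{lem:leading} gives
$$\chi\cdot\sum_aw_{i,a}=\chi\cdot\sum_aq^{2\lambda_{i,a}}w_{i,a}$$
for all $i$, so $\lambda=0$. For $\cF=\cP_i$ it then gives $\chi(q^{2\omega_{i,1}}w)=\chi(w)$, so $\chi$ does not involve $w_{i,1}$. Since $G_\lambda=G$, the character $\chi$ is symmetric, and so it involves none of the $w_{i,a}$. Thus $G$ acts trivially on $U$ and $\cS$ has weight zero, a contradiction.
\end{proof}

\subsection{Simples to simples}

\begin{Proposition}\label{prop:simple}
If $L\in\calC$ is simple then $\F(L)$ is simple or zero.
\end{Proposition}

\begin{proof}
We use induction on the height, the case of height zero being clear. Choose $i$ with $\varepsilon_i(L)>0$. By Lemma \ref{lem:crystal}, $L$ is the image of a homogeneous map $L(\alpha_i)\circ L'\to L'\circ L(\alpha_i)$ with $L'$ simple. By exactness and Lemma \ref{lem:iota}, $\F(L)$ is the image of a homogeneous map $\cM_i*\F(L')\to\F(L')*\cM_i$ in $\cKP$, where $\F(L')$ is simple or zero. By Proposition \ref{prop:real}(a,c) such an image is simple or zero.
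\end{proof}

\subsection{Essential surjectivity for simples}\label{sec:surjective}

Let $\phi$ be the product of all the $\phi_i$.

\begin{Proposition}\label{prop:surjective}
For every simple $\cS\in\cKP$ there exist $n\ge0$ and a simple module $L$ such that $\F(L)$ is a Koszul shift of $\phi^n*\cS$.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the set of simple objects $\cS$ such that $\phi^n*\cS$ is a constituent of a product of the $\cM_j$ for some $n\ge0$. Up to a loop shift, such a product is the image of a product of the $L(\alpha_j)$. By Propositions \ref{prop:exact} and \ref{prop:simple} its composition factors are images of simple modules. Since $\F$ commutes with $q$, it suffices to show that $\Sigma$ contains all simple objects. As $\phi$ commutes with simple objects up to shift, $\Sigma$ contains every constituent of a product of its members.

Step 1: The set $\Sigma$ contains every $\cP(0,U)$. Indeed, it contains the $\cV_i$ by Corollary \ref{cor:datum}. After a twist by a large power of the determinant, any irreducible representation of $G$ occurs in a tensor product of the standard representations of its factors.

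Step 2: Call $\lambda$ \emph{good} if $\Sigma$ contains some $\cP(\lambda,U)$. In that case it contains every $\cP(\lambda,U')$. This follows from Step 1 and Lemma \ref{lem:leading}, because as a representation of $G_\lambda$ the module $U'$ occurs in $V\otimes U$ for some representation $V$ of $G$. The same lemma shows that a sum of good coweights is good. Every dominant coweight is a sum of coweights $\omega_{i,k}$ and $\omega_{i,k}^*$, so it remains to treat these.

Step 3: The objects $\cP_i$ and $\ld\cP_{i,-1}$ show that $\omega_{i,1}$ and $\omega_{i,1}^*$ are good. Let $1<k\le a_i$ and assume that $\omega_{i,k-1}$ is good. In $\Gr_{\omega_{i,k-1}}\ttimes\Gr_{\omega_{i,1}}$ consider the locus $D$ where $tL_0\subset L_2$. It is the zero scheme of the map $t:L_0/L_1\to L_1/L_2$, and it has the expected codimension $k-1$. So $\calO_D$ has a Koszul resolution by loop shifts of the bundles $\bigwedge^r(L_0/L_1)\tbox(L_1/L_2)^{-r}$. On the other hand $D$ is a $\mathbb P^{k-1}$-bundle over $\Gr_{\omega_{i,k}}$, so $m_*\calO_D=\calO_{\Gr_{\omega_{i,k}}}$.

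Apply $\pi^*m_*$ to the resolution and use Lemma \ref{lem:vertex}. In the Grothendieck group, this expresses the simple object $\cP(\omega_{i,k},\bbC)$ as an integral combination of products of members of $\Sigma$. It must be a constituent of one of these products, so $\omega_{i,k}$ is good. For $\omega_{i,k}^*$ one reverses the inclusions and uses the map $t:L_2/L_1\to L_1/L_0$.
\end{proof}

\appendix

\section{Real objects and renormalized $r$-matrices}\label{app}

The results of this appendix are known. For quiver Hecke algebras and quantum affine algebras they are due to Kang, Kashiwara, Kim, Oh and Park \cite{KKKO1,KKKO2,KKOP2}, and \cite[\S4]{CW1} explains how such arguments carry over to other categories. We include proofs in order to show that rigidity and (R1)--(R3) are enough. These hypotheses are preserved when the product is reversed. All objects lie in $\cKP$, and loop shifts are omitted.

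\begin{Lemma}\label{lem:sub}
We have $d(A,B*C)\le d(A,B)+d(A,C)$. If $B'$ is a nonzero subquotient of $B$ then $d(A,B')\le d(A,B)$. The same statements hold in the first variable.
\end{Lemma}

\begin{proof}
The first claim is part of (R2). Let $B'$ be a subobject or a quotient of $B$, and suppose that $n=d(A,B')$ exceeds $d(A,B)$. By naturality $\bfr^n_{A,B'}$ is induced by $\bfr^n_{A,B}=0$, which contradicts (R1).
\end{proof}

\begin{Proposition}\label{prop:real}
Let $A$ and $B$ be simple objects, at least one of which is real, and put $H=A\hd B$.
\begin{enumerate}
\item The object $H$ is the unique simple subobject of $B*A$.
\item If $A$ is real then $d(A,H)=d(A,B)$, and $\fb(A,H)=0$ provided $\fb(A,B)\le1$. If $B$ is real then $d(H,B)=d(A,B)$, and $\fb(H,B)=0$ provided $\fb(A,B)\le1$.
\item Every homogeneous map $A*B\to B*A$ is a multiple of $\bfr_{A,B}$.
\item We have $d(A,B)=d(\ld B,A)=d(B,\rd A)$.
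\item If $A$ and $B$ are both real and $\fb(A,B)\le1$ then $H$ is real.
\end{enumerate}
\end{Proposition}

Part (a) with $B=A$ shows that the square of a real object is simple. The converse is Schur's lemma. In particular the duals of a real object are real.

\begin{proof}
By symmetry we may assume in (a)--(c) that $A$ is real. Write $\bfr=\bfr_{A,B}$ and $n=d(A,B)$. We begin with a consequence of rigidity. For subobjects $Y\subset B*A$ and $Z\subset A*B$,
\begin{equation}\label{eq:rigid}
Y\ne0\ \text{ and }\ A*Y\subset Z*A\quad\Longrightarrow\quad Z=A*B.
\end{equation}
Indeed, the map $Y*\rd A\to B$ adjoint to the inclusion is nonzero, hence surjective. So $A*Y*\rd A\to A*B$ is surjective. But this map factors through the evaluation $Z*A*\rd A\to Z$.

(a) By (R2) we have $\bfr^n_{A,B*A}=\pm\,\bfr*A$. For any nonzero $Y\subset B*A$, this map sends $A*Y$ into $Y*A$ by naturality. Hence \eqref{eq:rigid} applies to $Z=\bfr^{-1}(Y)$ and shows that $H\subset Y$.

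(b) Applying \eqref{eq:rigid} to $Y=H$ and $Z=\ker\bfr$ shows that $\bfr*A$ does not kill $A*H$. So $\bfr^n_{A,H}\ne0$, that is, $d(A,H)=n$. If $\fb(A,B)=0$ then $\fb(A,H)=0$ by Lemma \ref{lem:sub}. Suppose that $\fb(A,B)=1$ and put $n'=d(B,A)$. By (R3) the map $\bfr^{n'}_{B*A,A}=\pm\,\bfr_{B,A}*A$ kills $H*A$. Thus $d(H,A)<n'$, and again $\fb(A,H)=0$.

(c) Let $K=\ker\bfr$. The map $\bfr^n_{A,A*B}=\pm A*\bfr$ kills $A*K$, so either $K=0$ or $d(A,K)<n=d(A,H)$. Hence $H$ is not a constituent of $K$. By (a), every map $A*B\to B*A$ vanishes on $K$. It therefore induces an endomorphism of the simple object $H$, which is a scalar.

(d) Adjunction identifies the graded spaces of maps
$$A*B\to B*A,\qquad \ld B*A\to A*\ld B,\qquad B*\rd A\to\rd A*B.$$
By (c) each of them is spanned by the corresponding $r$-matrix.

(e) By (b) and (R3), the $r$-matrices between $H$ and either of $A$, $B$ are isomorphisms. In particular $B*H$ is simple by (a). Now $H*H$ is the image of the map
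$$\bfr*H:A*(B*H)\to B*A*H\cong(B*H)*A.$$
It is nonzero by (R1), and hence simple by (a) and (c).
\end{proof}

\end{document}
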